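\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}

\newcommand\e{\epsilon}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\B{{\mathcal B}}
\newcommand\HH{{\mathcal H}}
\newcommand\1{{\bf 1}}
\newcommand\ba{{\bf a}}
\newcommand\bt{{\bf t}}
\newcommand\supp{\mathop{\rm supp}\nolimits}

\begin{document}

\title{Existence and uniqueness of SRB-measures\\ in the Zhang model of Self-Organized Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Zhang model, in any dimension and of any size, has a finite non-empty set of SRB-measures for all critical energies outside a set of Hausdorff dimension zero. Above an explicit energy, which does not depend on the size, the SRB-measure is generically unique and exponentially mixing. At low energy uniqueness can fail on an open set of parameters.
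\end{abstract}

\section*{Introduction}

According to Bak, Tang and Wiesenfeld \cite{BTW}, a slowly driven system exhibits Self-Organized Criticality (SOC) if it reaches, whatever its initial condition, a stationary state with scale-free avalanches. Before asking whether this state is critical, one has to know that it exists and is unique.

For the abelian sandpile this is a question about a finite Markov chain, and it was settled by Dhar \cite{D}. In the model of Zhang \cite{Z} the energies are real numbers and topplings do not commute. The maps that advance the system are discontinuous, and the only randomness is the choice among finitely many sites. Neither compactness nor smoothing by noise provides a stationary state.

\subsection{Discussion of the stationary state}

The model lives on a box of side $L$ in $\Z^d$. It has two parameters: the critical energy $E$, measured in units of the added quantum, and the fraction $\e$ of its energy that a toppling site keeps. Zhang's choice is $\e=0$.

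Blanchard, Cessac and Kr\"uger wrote the model as a piecewise hyperbolic skew product and conjectured that its SRB-measure is unique \cite[Conjecture 2]{BCK}. In \cite{CBKM} this became the \emph{first SOC conjecture}: for all $d$ and $L$ and generic parameters there is a unique SRB-measure, and absolutely continuous initial distributions converge to it. The conjecture was verified for $d=1$ and an interval of energies in \cite{BCK}. Kruglikov and Rypdal \cite{KR} analyzed further examples with two sites and found the entropy of any SRB-measure. They left even existence open, reducing it to a hypothesis on the mass near the singularities. Uniqueness is also known for a different version of the model, with $d=1$ and a continuously distributed quantum \cite{FMQR,FLM}.

We prove the following, for energy conserved in the bulk as in \cite{Z,BCK,KR}.

\begin{itemize}
\item \emph{Existence.} For all $d,L,\e$ and all $E$ outside a set of Hausdorff dimension zero there are finitely many SRB-measures. Every initial configuration is almost surely generic for one of them.
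\item \emph{Uniqueness.} If moreover $E\ge 6d/(1-\e)^2$, there is only one, and every initial distribution converges to it exponentially fast. In this region the conclusion holds on an open dense set of parameters of full measure. The bound does not involve $L$, so the region contains the thermodynamic limit $L\to\infty$, $E\to\infty$ of \cite{KR}.
\item \emph{Non-uniqueness.} Without a restriction on $E$ the conjecture is false. For an open set of parameters the chain of two sites has two SRB-measures that are mirror images of each other.
\end{itemize}

Existence is obtained by excluding parameters: a change of $E$ moves the singularities and leaves the affine branches fixed. Arguments of this kind are known for a single piecewise contraction, where they give asymptotic periodicity \cite{NPR,G,GP}. In particular, an exceptional set of dimension zero appears in \cite{G}. Here the attractor may meet the singularities, and we show instead that orbits rarely come close to them.

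For uniqueness, \cite{BCK} proposed to fill the box, release a maximal avalanche and apply a Hopf argument. They noted that this breaks down on boxes with $d>1$, because the front is reflected at the boundary. We follow their plan and use two observations. A maximal avalanche released at a \emph{corner} is never reflected. By alternating between opposite corners, two orbits can be kept on the same side of all singularities forever.

\subsection{Structure of the paper}

Section \ref{s1} defines the model and gives a uniform contraction estimate. In Section \ref{s2} we bound the recurrence to the singularities (Theorem \ref{slow}). As a by-product they are removable for almost all small $E$, which is Conjecture 1 of \cite{BCK}. Section \ref{s3} constructs the SRB-measures (Theorem \ref{exist}). Section \ref{s4} proves uniqueness (Theorem \ref{unique}) and its persistence under perturbation (Theorem \ref{open}). The counterexample is in Section \ref{s5}. In Section \ref{s6} we find the order of the mean avalanche size in the thermodynamic limit.

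\section{Basic properties of the model}\label{s1}

\subsection{Relaxation and excitation}

Let $\Lambda=[1,L]^d\cap\Z^d$ with $L\ge2$, let $N=L^d$, and write $j\sim k$ for nearest neighbors in $\Lambda$. Fix $\e\in[0,1)$ and $E>0$, and put
$$
\alpha=\frac{1-\e}{2d},\qquad M=[0,E]^N .
$$
We denote by $\|\cdot\|$ the 1-norm on $\R^N$ and the corresponding operator norm. Toppling the sites of $C\subset\Lambda$ is the linear map $S_C$ given by
$$
S_Ce_j=\e e_j+\alpha\sum_{k\sim j}e_k\quad(j\in C),\qquad S_Ce_j=e_j\quad(j\notin C).
$$
For $x\in M$ the configuration $F_i(x)\in M$ is obtained from $x+e_i$ by repeatedly toppling the set of all sites with energy $>E$, until this set is empty. For a finite word $v$ in the alphabet $\Lambda$, of length $|v|$, we write $F_v$ for the composition of the maps $F_i$, the first letter acting first.

The Zhang model is the map $F(\bt,x)=(\sigma\bt,F_{t_0}x)$ of $\Sigma_N^+\times M$, where $\sigma$ is the shift on $\Sigma_N^+=\Lambda^{\mathbb N}$. Let $\PP$ be the uniform Bernoulli measure. Under $\PP$ the orbit $x_{n+1}=F_{t_n}x_n$ is a Markov chain with operator
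$$
Pf=\frac1N\sum_{i\in\Lambda}f\circ F_i .
$$
A probability measure $\mu$ on $M$ is stationary for this chain if and only if $\PP\times\mu$ is $F$-invariant. As in \cite{KR}, an $F$-invariant probability measure is an \emph{SRB-measure} if its set of generic points has positive $\PP\times{\rm Leb}$ measure and projects onto a set of full $\PP$-measure.

Let $Q_{jk}=1/2d$ for $j\sim k$ and $Q_{jk}=0$ otherwise. The Green function $G=(I-Q)^{-1}$ has strictly positive entries. Suppose that a sequence of additions and topplings leads from $x$ to $x'$. Let $k_j$ be the number of additions at $j$, and $U_j$ the sum of the energies of $j$ at the moments when it topples. Then $x'=x+k-(1-\e)(I-Q)U$, that is,
\begin{equation}\label{balance}
(1-\e)U=G(x+k-x').
\end{equation}
Each toppling contributes at least $E$ to $U$, so relaxation always stops.

\subsection{Weak orbits and contraction}

An \emph{avalanche} is a list $a=(i;C_1,\dots,C_\tau)$, where $\tau\ge0$ and the sets $C_k\subset\Lambda$ are non-empty. Its size is $\sum|C_k|$. Put
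$$
L_a=S_{C_\tau}\cdots S_{C_1},\qquad g_a(x)=L_a(x+e_i).
$$
These maps do not depend on $E$.

In order to pass to limits, we allow a site with energy exactly $E$ either to topple or not. Thus $a$ is \emph{possible} at $x\in M$ if the vectors $y^0=x+e_i$, $y^k=S_{C_k}y^{k-1}$ satisfy
$$
\{j\,|\,y^{k-1}_j>E\}\subset C_k\subset\{j\,|\,y^{k-1}_j\ge E\}\quad(1\le k\le\tau),\qquad y^\tau\in M.
$$
A \emph{weak orbit} of length $n$ is a sequence $x_{k+1}=g_{a_k}(x_k)$, $0\le k<n$, with $a_k$ possible at $x_k$. Its \emph{itinerary} is $\ba=(a_0,\dots,a_{n-1})$, and it lies \emph{over} the word formed by the excited sites. We write $g_\ba$ and $L_\ba$ for the compositions. True orbits are weak orbits, and the itinerary of a point over a word means that of its true orbit. The conditions above are closed in $(x,\e,E)$, so limits of weak orbits with a fixed itinerary are weak orbits.

All arguments are local in the parameters. We fix a compact rectangle $\mathcal Q\subset[0,1)\times(0,\infty)$ that is a neighborhood, in this strip, of the parameters under discussion. The next lemma is a uniform version of \cite[Theorem 5]{KR}.

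\begin{lem}\label{contr}
Only finitely many avalanches are possible for parameters in $\mathcal Q$. There are $C_0\ge1$ and $\theta\in(0,1)$ such that $\|L_\ba\|\le\min\{1,C_0\theta^n\}$ for all weak orbits of length $n$ with parameters in $\mathcal Q$.
\end{lem}

\begin{proof}
By (\ref{balance}) the size of an avalanche is uniformly bounded. The same identity gives $(1-\e)U_j\ge n\min G-NE\max G$ after $n$ steps. So there is $T$ such that every site topples during any $T$ consecutive steps.

Fix the itinerary and put a particle at $j$. When its site topples, let it stay with probability $\e$ and move in each of the $2d$ directions with probability $\alpha$. It is killed outside $\Lambda$. The norm of the $j$-th column of $L_\ba$ is its probability of survival. The particle is involved in a toppling at least once in every $T$ steps, and $L$ successive moves in one direction kill it. Hence it survives $LT$ steps with probability at most $1-\alpha^L$.
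\end{proof}

Put $R=C_0N\max_{\mathcal Q}E$. For an itinerary of length $n$ we then have
\begin{equation}\label{diam}
\|g_\ba(x)-g_\ba(y)\|\le R\theta^n\qquad(x,y\in M).
\end{equation}

\section{Recurrence to the singularities}\label{s2}

Let $\Phi$ be the finite family of all functions $x\mapsto y^k_j$, $0\le k\le\tau$, arising from the avalanches of Lemma \ref{contr}. Each has the form $\varphi(x)=\ell\cdot(x+e_i)$, where the entries of $\ell$ lie in $[0,1]$ and in the field $\Q(\e)$. Set
$$
\Delta(x)=\min_{\varphi\in\Phi}|\varphi(x)-E| .
$$
If $\|x-y\|<\Delta(x)$, then for each $i$ exactly one avalanche is possible at $x$, and it is also the only one possible at $y$. A \emph{tie} of a weak orbit is a time $k$ with $\Delta(x_k)=0$. A point $x$ is \emph{regular} if $\Delta(F_vx)>0$ for all words $v$, including the empty one.

\begin{dfn}
A word of length $n$ is \emph{bad} if some weak orbit over it has $\Delta(x_n)\le R\theta^n$. Let $p_n$ be the proportion of bad words. The system has \emph{slow recurrence} if $p_n$ tends to zero exponentially fast, for some choice of $\mathcal Q,C_0,\theta$.
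\end{dfn}

\begin{theorem}\label{slow}
For all $d,L,\e$ the system has slow recurrence for all $E$ outside a set of Hausdorff dimension zero.
\end{theorem}

\subsection{Counting itineraries}

We need two lemmas.

\begin{lem}\label{ties}
Let $E\notin\Q(\e)$.
\begin{enumerate}
\item[\rm(a)] All but finitely many points of an infinite weak orbit are regular.
\item[\rm(b)] For every $\eta>0$ and all large $n$, every weak orbit of length $n$ has at most $\eta n$ ties.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a $\Q(\e)$-linear map $\partial:\R\to\R$ with $\partial1=0$ and $\partial E=1$, and apply it to vectors coordinatewise. Along a weak orbit $\partial x_{n+1}=L_{a_n}\partial x_n$. A tie $\varphi(x_n)=E$ gives
\begin{equation}\label{tie}
\ell\cdot\partial x_n=1,
\end{equation}
and so $\|\partial x_n\|\ge1$. By Lemma \ref{contr}, every point with $\|\partial x\|<1$ is regular, and $\partial x_n\to0$. This proves (a).

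For (b), choose one $\varphi$ for each tie and read (\ref{tie}) as a linear equation $\lambda_n(z)=1$ for $z=\partial x_0$. Here $|\lambda_n(z)|\le C_0\theta^n\|z\|$. The ties before time $m$ give a solvable linear system. Only finitely many systems arise in this way, so each has a solution of norm at most some number $r(m)$ independent of the orbit. Choose $1=m_0<m_1<\dots$ with
$$
m_k\le\tfrac12\eta\, m_{k+1},\qquad C_0\theta^{m_{k+1}}r(m_k)<1 .
$$
If $n\ge m_{k+1}$ is a tie, then $\lambda_n$ is not in the span of the forms given by the ties before $m_k$. Otherwise $\lambda_n$ would equal $1$ on all solutions of their system, including one of norm at most $r(m_k)$.

There are at most $N$ independent forms. So one of the intervals $[m_k,m_{k+1})$, $k=1,3,\dots,2N+1$, contains no tie, and the proportion of ties in $[0,m_{k+1})$ is at most $\eta/2$. Remove this initial block and repeat. The total number of ties is at most $\eta n/2+m_{2N+2}$.
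\end{proof}

The passage from this local bound to a global count follows the multiplicity argument of Buzzi \cite{B}, also used in \cite{KR}. We need it for an interval of energies at once.

\begin{lem}\label{count}
Let $E_0\notin\Q(\e)$ and $\eta>0$. There are an open interval $J\ni E_0$ and a constant $C$ with the following property. Over any word of length $n$, the weak orbits with all energies $E\in J$ have together at most $Ce^{\eta n}$ itineraries.
\end{lem}

\begin{proof}
At energy $E_0$, the weak orbits of one point over one word form a tree of bounded degree that branches only at ties. By Lemma \ref{ties}(b) there is $m$ such that all these trees have at most $e^{\eta m}$ branches of length $m$.

Call a set of pairs $(x,E)$, with $x\in[0,E]^N$, \emph{$r$-small} if $|E-E_0|<r$ on it and its $x$-projection has diameter at most $r$. For some $r>0$, the weak orbits starting in any $r$-small set have at most $e^{\eta m}$ itineraries over each word of length $m$. Otherwise a sequence of such sets would shrink to a point $(x,E_0)$ with more itineraries.

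The map $(x,E)\mapsto(g_\ba(x),E)$ sends the part of an $r$-small set where $\ba$ is possible to an $r$-small set, because $g_\ba$ does not expand and does not depend on $E$. So an $r$-small set has at most $e^{\eta km}$ itineraries over a word of length $km$. Finitely many $r$-small sets cover all pairs with $|E-E_0|<r$.
\end{proof}

\subsection{Exclusion of parameters}

\begin{proof}[Proof of Theorem \ref{slow}]
Fix $\eta>0$ and an interval $J$ from Lemma \ref{count}. If a word $v$ of length $n$ is bad at energy $E\in J$, then by (\ref{diam})
\begin{equation}\label{cover}
|E-\varphi(g_\ba(0))|\le2R\theta^n
\end{equation}
for some $\varphi\in\Phi$ and one of the at most $Ce^{\eta n}$ itineraries over $v$. The numbers $\varphi(g_\ba(0))$ do not depend on $E$. Divide the line into cells of length $\theta^n$. The set of $E\in J$ for which $v$ is bad meets at most $C'e^{\eta n}$ cells. Averaging over $v$, we see that the set $\{E\in J\,|\,p_n\ge e^{-\eta n}\}$ meets at most $C'e^{2\eta n}$ cells.

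An energy in $J$ without slow recurrence belongs to infinitely many of these sets. Such energies therefore form a set of dimension at most $2\eta/\log(1/\theta)$. Countably many intervals $J$ cover the energies in the interior of the range of $\mathcal Q$, apart from the countable set $\Q(\e)$. Since $\theta$ does not depend on $\eta$, we may let $\eta\to0$. Finally we exhaust the strip by countably many rectangles.
\end{proof}

\subsection{Removability for small energies}

The same count proves \cite[Conjecture 1]{BCK} for boxes. It is not needed later.

\begin{prop}\label{remov}
For all $d,L,\e$ there is $\bar E>0$ such that for almost every $E<\bar E$ there are $n$ and $\delta>0$ with $\Delta(F_vx)\ge\delta$ for all $x\in M$ and $|v|\ge n$.
\end{prop}

\begin{proof}
Let $\Gamma=\max G/\min G$. If $j$ does not topple during a part of an avalanche, then $(Gx)_j$ is unchanged by (\ref{balance}), so the total energy falls by a factor at most $\Gamma$. In one toppling step it falls by a factor at most $2$. In a whole avalanche it falls from at least $1$ to at most $NE$. Hence an avalanche contains $\lfloor\log(1/NE)/\log2\Gamma\rfloor$ disjoint parts in each of which every site topples.

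By the particle argument of Lemma \ref{contr}, $\|L_a\|\le1/2N$ for $E<\bar E$, if $\bar E$ is small. So we can take $\theta=1/2N$. Let $e^\eta=3/2$. The intervals (\ref{cover}), for all $N^n$ words together, have total length $O((3/4)^n)$. Thus for almost every $E$ some $p_n$ vanishes, and we take $\delta=R\theta^n$.
\end{proof}

\section{Existence of SRB-measures}\label{s3}

Throughout this section the system has slow recurrence.

\subsection{Spectrum of the Markov operator}

Drive $x,y\in M$ by the same random sequence. Let $\zeta=\zeta(x,y)\le\infty$ be the first $n\ge0$ at which $x_n$ and $y_n$ undergo different avalanches. If $\zeta=n$, then $\Delta(x_n)\le\|x_n-y_n\|\le R\theta^n$. Hence
\begin{equation}\label{sep}
\PP(\zeta=n)\le p_n .
\end{equation}
Choose $\beta>1$ with $\beta\theta\le1$ and $\sum\beta^np_n<\infty$. We use an averaged form of the separation-time distance of Young \cite{Y}:
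$$
D(x,y)=\|x-y\|+\sum_{0\le n<\infty}\beta^n\,\PP(\zeta=n).
$$
No triangle inequality will be needed. Let $\B$ be the Banach algebra of bounded Borel functions $f:M\to\mathbb C$ with
$$
[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{D(x,y)}<\infty,\qquad\|f\|_\B=\|f\|_\infty+[f].
$$
It contains the Lipschitz functions. It also contains every function of the avalanche produced by exciting a given site, since $D\ge1/N$ when two such avalanches differ.

If $x$ and $y$ have the same itineraries over all words of length $m$, then $\zeta\ge m$, and
\begin{equation}\label{near}
D(x,y)\le\|x-y\|+\sum_{n\ge m}\beta^np_n,\qquad\PP(\zeta<\infty)\le\sum_{n\ge m}p_n .
\end{equation}
In particular, every $f\in\B$ is continuous at every regular point.

\begin{prop}\label{gap}
On $\B$ we have $P^n=\sum_\lambda\lambda^n\Pi_\lambda+V^n$ for $n\ge1$. Here $\lambda$ runs over finitely many eigenvalues of modulus $1$, the $\Pi_\lambda$ are their eigenprojections and have finite rank, and $V$ has spectral radius less than $1$.
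\end{prop}

\begin{proof}
By Lemma \ref{contr} and the Markov property,
\begin{equation}\label{Dcontr}
\EE\big(D(x_n,y_n);\,\zeta\ge n\big)\le C_0\theta^n\|x-y\|+\sum_{k\ge n}\beta^{k-n}\PP(\zeta=k)\le C_0\beta^{-n}D(x,y).
\end{equation}
Also $\PP(\zeta<n)\le D(x,y)$. Therefore
$$
\|P^nf\|_\B\le C_0\beta^{-n}\|f\|_\B+3\|f\|_\infty,\qquad\|Pf\|_\infty\le\|f\|_\infty .
$$
By (\ref{near}), $M$ can be divided into finitely many sets on each of which $D$ is as small as we like. So the unit ball of $\B$ is totally bounded in $\|\cdot\|_\infty$. Hennion's theorem \cite{H} says that these two inequalities and this total boundedness force the essential spectral radius to be at most $1/\beta$. The powers $P^n$ are bounded, so there is no spectrum outside the unit disc and there are no Jordan blocks on the unit circle.
\end{proof}

\subsection{Construction of the measures}

\begin{theorem}\label{exist}
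Assume slow recurrence. Then there are finitely many ergodic stationary measures $\mu_1,\dots,\mu_r$, with $r\ge1$, and the SRB-measures are exactly the measures $\PP\times\mu_j$. For every $x\in M$ and $\PP$-almost every $\bt$, the point $(\bt,x)$ is generic for one of them. There is $q\ge1$ such that $P^{qn}$ converges exponentially fast on $\B$.
\end{theorem}

\begin{proof}
\emph{Stationary measures.} Write $\Pi=\Pi_1=\lim\frac1n\sum_{k<n}P^k$. Since $\B$ contains the Lipschitz functions, the averaged laws of the chain started at $x$ converge weakly to a probability measure $\nu_x$. Looking at the last $n$ letters we get, for any initial law,
\begin{equation}\label{mass}
\PP\big(\Delta(x_k)\le R\theta^n\big)\le p_n\qquad(k\ge n).
\end{equation}
Hence $\nu_x\{\Delta<R\theta^n\}\le p_n$ and $\nu_x\{\Delta=0\}=0$. For continuous $f$ the function $Pf$ is continuous outside $\{\Delta=0\}$. So $\nu_x(Pf)=\nu_x(f)$, and $\nu_x$ is stationary.

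By (\ref{mass}), every stationary measure $\nu$ vanishes on $\{\Delta=0\}$. By stationarity it is then carried by regular points. So all $f\in\B$ are $\nu$-almost everywhere continuous, and weak convergence to $\nu$ implies convergence of their integrals. In particular
\begin{equation}\label{Pi}
\Pi f(x)=\nu_x(f)\qquad(f\in\B).
\end{equation}
Since $\nu(f)=\nu(\Pi f)$ and $\Pi$ has finite rank, the stationary measures span a finite-dimensional space. Distinct ergodic ones are mutually singular. So there are finitely many of them, and the stationary measures form their convex hull.

\emph{Time averages.} For $f\in\B$, Proposition \ref{gap} gives $f-\Pi f=g-Pg$ with $g\in\B$. The variables $g(x_{k+1})-Pg(x_k)$ are bounded martingale differences, and $\Pi f(x_n)$ is a bounded martingale. Thus almost surely
$$
\lim_n\frac1n\sum_{k<n}f(x_k)=\lim_n\Pi f(x_n)=\lim_n\nu_{x_n}(f).
$$
Using a countable set of Lipschitz functions dense in $C(M)$, we find that the empirical measures almost surely converge to a random measure $\nu$ in the convex hull of the $\mu_j$.

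Let $h$ belong to a basis of the range of $\Pi$, and let $c=\lim h(x_n)$. The function $|h-c|\in\B$ has time average zero, so $h=c$ $\nu$-almost everywhere. If $\mu_j$ has positive weight in $\nu$, it follows that $\mu_j(f)=\mu_j(\Pi f)=\nu(\Pi f)=\nu(f)$ for all $f\in\B$. So $\nu=\mu_j$.

Let $\chi$ be the indicator of a cylinder of length $m$ in $\Sigma_N^+$. The variables $(\chi(\sigma^k\bt)-N^{-m})f(x_k)$ are bounded martingale differences along each residue class of $k$ modulo $m$. Their averages tend to zero, so $(\bt,x)$ is almost surely generic for $\PP\times\nu$. In particular no measure other than the $\PP\times\mu_j$ can be an SRB-measure.

\emph{Basins.} Let $h_j(x)=\PP(\nu=\mu_j)$. Choose a Lipschitz $f$ with $\mu_i(f)=\delta_{ij}$ for all $i$. Then $h_j=\Pi f\in\B$ and $\mu_j(h_j)=1$. So $h_j=1$ at some regular point, and $h_j>1/2$ near it. This gives both conditions in the definition of an SRB-measure.

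\emph{The period.} Let $Pf=\lambda f$ with $f\in\B$ and $|\lambda|=1$. For any stationary measure, expanding the square shows that $\sum_i|f\circ F_i-\lambda f|^2$ has integral zero. Hence the forward invariant set
\begin{equation}\label{Xf}
X_f=\{x\,|\,f(F_vx)=\lambda^{|v|}f(x)\text{ for all words }v\}
\end{equation}
has full measure for every stationary measure. Since $|f|\le\Pi|f|$, formula (\ref{Pi}) shows that $f$ vanishes on $X_f$ only if $f=0$. On $X_f$ we have $P^n(f^k)=\lambda^{kn}f^k$. If $f\ne0$, Proposition \ref{gap} then implies that every $\lambda^k$ is an eigenvalue. So $\lambda$ is a root of unity, and we let $q$ be a common multiple of the orders.
\end{proof}

\subsection{A criterion for mixing}

We call the system \emph{exponentially mixing} if there are a stationary measure $\mu$ and constants $C$ and $\xi<1$ with
$$
|P^nf(x)-\mu(f)|\le C\xi^n\|f\|_\B\qquad(x\in M,\ f\in\B).
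$$
Then $\PP\times\mu$ is the only SRB-measure, and $F^n_*(\PP\times\nu)\to\PP\times\mu$ for every probability measure $\nu$ on $M$. This contains the assertion of the first SOC conjecture.

Say that $x$ and $y$ are \emph{linked} if $\PP(\zeta(x,y)=\infty)>0$. By (\ref{near}), any two points close enough to a given regular point are linked.

\begin{lem}\label{crit}
Suppose that for all $x,y\in M$ there are words $v,v'$ such that $F_vx$ and $F_{v'}y$ are linked, and that for $y=x$ one can take $|v'|=|v|+1$. Then the system is exponentially mixing.
\end{lem}

\begin{proof}
Let $Pf=\lambda f$ with $|\lambda|=1$. For $x,y\in X_f$, formulas (\ref{Xf}) and (\ref{Dcontr}) give
$$
|f(x)-f(y)|\,\PP(\zeta=\infty)\le\EE\big(|f(x_n)-f(y_n)|;\,\zeta\ge n\big)\longrightarrow0 .
$$
So $f$ takes equal values at linked points of $X_f$. By hypothesis, $\lambda^{|v|}f(x)=\lambda^{|v'|}f(y)$ for all $x,y\in X_f$ and the corresponding words. If $\lambda\ne1$, the case $y=x$ gives $f=0$ on $X_f$, so $f=0$. If $\lambda=1$, then $f$ is constant on $X_f$, and $f=\Pi f$ is constant by (\ref{Pi}). Now apply Proposition \ref{gap}.
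\end{proof}

\section{Uniqueness of the SRB-measure}\label{s4}

\begin{theorem}\label{unique}
Let $E\ge6d/(1-\e)^2$ and $E\notin\Q(\e)$, and assume slow recurrence. Then the system is exponentially mixing.
\end{theorem}

In \S\ref{corner} and \S\ref{synchro} we assume $E\ge6d/(1-\e)^2$ and put
$$
\kappa=\frac{1+\e}2=1-d\alpha=\e+d\alpha,\qquad w=\alpha E,\qquad b=\Big\lceil\frac\e{1-\e}\Big\rceil .
$$
Since $w\ge3/(1-\e)$, $b<1/(1-\e)$ and $\kappa E=E-dw$, we have
\begin{equation}\label{room}
w>b+2,\qquad\kappa(w-1)>b,\qquad\kappa(E+1)\le E-w+1\le E .
\end{equation}

\subsection{Avalanches from a corner}\label{corner}

Let $c$ be one of the corners $(1,\dots,1)$ and $(L,\dots,L)$, and let $\bar c$ be the other. For neighbors $k\sim j$ write $k\prec j$ if $k$ is closer to $c$ in the lattice distance. Each site has at most $d$ predecessors and at most $d$ successors. Only $c$ has no predecessor, and $\bar c$ has no successor. Define non-negative matrices $W_c$ and $A_c$ by
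$$
u=W_cy,\qquad u_j=y_j+\alpha\sum_{k\prec j}u_k,\qquad(A_cy)_j=\e u_j+\alpha\sum_{k\succ j}u_k .
$$
Since $r+d\alpha r/\kappa=r/\kappa$, induction on the distance from $c$ gives
\begin{equation}\label{maxpr}
|y_c|\le r/\kappa,\quad|y_j|\le r\ \ (j\ne c)\qquad\Longrightarrow\qquad\|W_cy\|_\infty\le r/\kappa .
\end{equation}
We also have
\begin{equation}\label{Abound}
\|A_cy\|_\infty\le\kappa\|W_cy\|_\infty,\qquad(A_cy)_{\bar c}=\e(W_cy)_{\bar c},\qquad W_ce_{\bar c}=e_{\bar c}.
\end{equation}

Call $y$ \emph{ready at $c$} if $E<y_c\le E+1$ and $E-w<y_j\le E$ for all $j\ne c$. The next lemma is an analogue of the burning of a recurrent configuration in \cite{D}.

\begin{lem}\label{sweep}
If $y$ is ready at $c$, then in its relaxation every site topples exactly once, in the order of the distance from $c$. The result is $A_cy$.
\end{lem}

\begin{proof}
By (\ref{room})--(\ref{Abound}) with $r=E$, all entries of $A_cy$ are at most $E$. Suppose that in the first $n+1$ steps the sites at distance $0,1,\dots,n$ have toppled in turn, with energies $u_j>E$. A site at distance $n+1$ now has energy $u_j>E-w+\alpha E=E$. More distant sites are untouched. A site that has already toppled has energy at most $(A_cy)_j\le E$. So exactly the sites at distance $n+1$ topple next.
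\end{proof}

Let $x\in M$ and $k\in\Z_{\ge0}^N$, and suppose that $x+k$ is ready at $c$. Make the additions $k$ in a fixed order, with those at $c$ coming last. Nothing topples before the final addition, and the result is $A_c(x+k)$. We call this a \emph{round}. Its itinerary depends only on $k$ and $c$.

\subsection{Synchronization of two orbits}\label{synchro}

The window of width $w$ leaves room to use the same additions for two nearby configurations. The difficulty is at the corner, where both must cross $E$ at the same addition. We arrange this one round in advance.

\begin{prop}\label{steer}
For all $x,x'\in M$ there are words $v,v'$ and a sequence $\bt\in\Sigma_N^+$ such that $F_vx$ and $F_{v'}x'$ have the same itinerary over $\bt$. For $x'=x$ one can also arrange that $|v'|=|v|+1$ and that $F_{v'}x-F_vx$ is non-negative and non-zero.
\end{prop}

\begin{proof}
Call a pair $y,y'$ \emph{matched at $c$} if both are ready at $c$ and
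$$
\|W_c(y-y')\|_\infty\le1,\qquad y_{\bar c},\,y'_{\bar c}\le E-b .
$$

\emph{1. Lowering the energies.} Let $r=E-w+1$. Given $x$, perform the round at $c$ with the least possible $k$. Then $x+k\le y^*+(x-r\1)_+$ coordinatewise, where $y^*_c=r/\kappa\ge E+1$ and $y^*_j=r$ for $j\ne c$. By (\ref{maxpr}) and (\ref{Abound}), $A_cy^*\le r\1$. Hence
$$
\big(A_c(x+k)-r\1\big)_+\le A_c(x-r\1)_+ .
$$
Repeat this. By Lemma \ref{contr} $A_c^n\to0$, and $r<E-b-1$ by (\ref{room}). So we may assume that all coordinates of $x$ and $x'$ are at most $E-b-1$.

\emph{2. A first matched pair.} We choose $y\in x+\Z^N_{\ge0}$ and $y'\in x'+\Z^N_{\ge0}$. Take $y_c,y_c'\in(E,E+1]$, and for $j\ne c$ take
$$
y_j\in(E-b-\tfrac32,E-b-\tfrac12],\qquad y'_j\in(y_j-\tfrac12,y_j+\tfrac12].
$$
These values lie in $(E-b-2,E-b]$. So the numbers of additions are non-negative, and both vectors are ready. By (\ref{maxpr}) with $r=\kappa\ge1/2$ the pair is matched. If $x'=x$, take instead $y_j\in(E-b-2,E-b-1]$ for $j\ne c$, and $y'=y+e_{\bar c}$. This pair is matched by (\ref{Abound}).

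\emph{3. Passing to the opposite corner.} Let $y,y'$ be matched at $c$. For $m\in\{0,\dots,b\}$ the vectors $y+me_{\bar c}$ and $y'+me_{\bar c}$ are still ready. Put
$$
z=A_c(y+me_{\bar c}),\qquad z'=A_c(y'+me_{\bar c}).
$$
We claim that for some $m$ there is $k\in\Z^N_{\ge0}$ such that $z+k,z'+k$ are matched at $\bar c$. By (\ref{Abound}),
$$
\|z-z'\|_\infty\le\kappa,\qquad|z_{\bar c}-z'_{\bar c}|\le\e .
$$
The first bound and (\ref{maxpr}) give $\|W_{\bar c}(z-z')\|_\infty\le1$.

The number $s_m=E-\max\{z_{\bar c},z'_{\bar c}\}$ equals $s_0-m\e$, which is $s_0+m(1-\e)$ modulo $1$. Since $b(1-\e)\ge\e$, for some $m\le b$ its fractional part lies in $[0,1-\e)$. Fix this $m$. Then $E-z_{\bar c}$ and $E-z'_{\bar c}$ have the same integer part, so the same number $k_{\bar c}$ of additions brings both energies into $(E,E+1]$.

For $j\ne\bar c$ let $k_j\ge0$ be the least integer that brings both $z_j$ and $z'_j$ above $E-w$. If $k_j>0$, both results are at most $E-w+2<E-b$. If $k_j=0$, both are at most $E$. So $z+k$ and $z'+k$ are ready at $\bar c$.

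It remains to check that $z_c,z'_c\le E-b$. The corner $c$ topples with energy at most $E+1$, and each of its neighbors with energy at most $E+\alpha(E+1)$. Thus
\begin{align*}
z_c,z'_c&\le(\e+d\alpha^2)(E+1)+d\alpha E=E-d(1-\alpha)w+\e+d\alpha^2\\
&\le E-\kappa(w-1)<E-b .
\end{align*}
This proves the claim.

Let $v,v'$ consist of the additions of step 1, followed by the round that leads from the pair of step 2 to $z,z'$. Applying step 3 repeatedly, we obtain infinitely many further rounds with identical additions for both orbits. If $x'=x$, then $v'$ has one extra letter and $z'-z=A_ce_{\bar c}$.
\end{proof}

\begin{lem}\label{link}
Let $E\notin\Q(\e)$ and assume slow recurrence. If $x$ and $y$ have the same itinerary over some $\bt\in\Sigma_N^+$, then $x_n$ and $y_n$ are linked for infinitely many $n$.
\end{lem}

\begin{proof}
By (\ref{diam}), $\|x_n-y_n\|\to0$. Choose $n_l\to\infty$ so that for every $k$ the avalanche at time $n_l+k$ is eventually constant and $x_{n_l+k}\to z_k$. Then $(z_k)$ is a weak orbit, and some $z_k$ is regular by Lemma \ref{ties}(a). Both $x_{n_l+k}$ and $y_{n_l+k}$ tend to this point.
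\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Proposition \ref{steer} and Lemma \ref{link} give the hypothesis of Lemma \ref{crit}.
\end{proof}

\subsection{Perturbation of the parameters}

A set of dimension zero can be residual, so topological genericity needs a separate argument.

\begin{theorem}\label{open}
Let $\pi_0=(\e_0,E_0)$ satisfy the hypotheses of Theorem \ref{unique}, with $\e_0>0$. Then for all parameters near $\pi_0$ the system has slow recurrence and is exponentially mixing.
\end{theorem}

Let $\HH$ be the set of hyperplanes $H=\{\ell\cdot x=s\}$ with $\ell\ge0$ and $\|\ell\|_\infty=1$. Put $H^\delta=\{|\ell\cdot x-s|\le\delta\}$. For $\e>0$ the matrices $L_\ba$ are non-negative with positive diagonal, so $g_\ba^{-1}H\in\HH$. Let $\mu$ be the stationary measure at $\pi_0$.

\begin{lem}\label{flat}
The function $\omega(\delta)=\sup_{H\in\HH}\mu(H^\delta)$ tends to zero as $\delta\to0$.
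\end{lem}

\begin{proof}
Otherwise, by compactness, $\mu(H)>0$ for some $H\in\HH$. Consider the stationary chain $(x_n)_{n\in\Z}$. Let $\ba(n)$ be its itinerary from time $-n$ to time $0$, and $M_n\subset M$ the set of points that have this itinerary. Given $\ba(n)$, the law of $x_{-n}$ is $\mu(\cdot\,|M_n)$. By (\ref{diam}), $x_0$ is determined by the sequence of all $\ba(n)$. Put $H_n=g_{\ba(n)}^{-1}H$. The martingale convergence theorem gives $\mu(H_n|M_n)\to1$ almost surely on $\{x_0\in H\}$.

The set $M_n$ contains the ball $B(x_{-n},r)$ of $M$, unless $\Delta(x_{k-n})\le C_0r\theta^k$ for some $0\le k<n$. The probability of this exception is at most $\sum_k\mu\{\Delta\le C_0r\theta^k\}$. By (\ref{mass}) and dominated convergence, the sum is less than $\mu(H)$ for some $r>0$.

Hence there is a realization in $\supp\mu$ for which $\mu(B(x_{-n},r)\setminus H_n)\to0$ along a subsequence. Passing to limits, we obtain $z\in\supp\mu$ and $H'\in\HH$ with
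\begin{equation}\label{inplane}
\supp\mu\cap B(z,r/2)\subset H' .
\end{equation}

For $\mu$-almost every $x$, all points $F_vx$ lie in $\supp\mu$. Apply the second part of Proposition \ref{steer} to such an $x$. Along the common itinerary the difference of the two orbits stays non-negative. Since $\e>0$ and every site topples infinitely often, all its coordinates eventually become positive. By Lemma \ref{link} we reach a linked pair with this property.

Now drive the pair at random. By Theorems \ref{exist} and \ref{unique}, the first orbit almost surely visits $B(z,r/4)$ infinitely often. With positive probability the second has the same itinerary and is asymptotic to it. So two points of $\supp\mu\cap B(z,r/2)$ differ by a strictly positive vector. This contradicts (\ref{inplane}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Let $Z_n(\delta)$ be the maximum, over $H\in\HH$, of the number of itineraries of length $n$ (over all words) that have a weak orbit ending in $H^\delta$.

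\emph{1. At $\pi_0$ we have $Z_T(\delta)\le N^T/2$ for some $T$ and $\delta$.}
Let $\Gamma_n$ be the largest number of itineraries of weak orbits over one word of length $n$. It grows subexponentially by Lemma \ref{count}. Choose $m$ with $\sum_{n\ge m}p_n\Gamma_{n+1}<1/4$, and let $T>m$.

If the prefix of length $n$ of a word is not bad, then by (\ref{diam}) the first $n$ avalanches of an itinerary determine the next one. Consider the words of length $T$ that have a bad prefix with length in $[m,T)$. If the longest such prefix has length $n$, the word carries at most $\Gamma_{n+1}$ itineraries. Together these words carry fewer than $N^T/4$.

Over any other word an itinerary is determined by its first $m$ avalanches. For each itinerary of length $m$ fix the endpoint $z$ of one weak orbit. The weak orbits that continue this itinerary, over the remaining letters $v$, end within $R\theta^T$ of $F_vz$. If $R\theta^T\le\delta<1$, these words contribute at most
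$$
N^T\Gamma_m\sup_{x_0,H}\PP(x_{T-m}\in H^{2\delta})\le N^T\Gamma_m\big(\omega(3\delta)+2C\delta^{-1}\xi^{T-m}\big).
$$
Here we applied mixing to a $\delta^{-1}$-Lipschitz function between the indicators of $H^{2\delta}$ and $H^{3\delta}$. By Lemma \ref{flat} we can choose $\delta$, and then $T$, to make this at most $N^T/4$.

\emph{2. Slow recurrence near $\pi_0$.}
Limits of weak orbits are weak orbits, so $Z_T(\delta)$ is upper semicontinuous in the parameters. The bound of step 1 therefore holds near $\pi_0$. There, the diagonal entries of all products of toppling matrices that occur within $T$ steps are at least some $\rho\in(0,1)$. The preimage of $H^{\rho\gamma}$ under $T$ steps with a given itinerary lies in $(H')^\gamma$ for some $H'\in\HH$. Splitting off the last $T$ steps, we get by induction
$$
Z_{kT}(\rho^k\delta)\le(N^T/2)^k .
$$
The set $\{\Delta\le R\theta^n\}$ lies in $|\Phi|$ sets of the form $H^{R\theta^n/\rho}$. Counting the last $kT$ letters of bad words gives $p_n\le|\Phi|2^{-k}$, provided that $kT\le n$ and $R\theta^n\le\rho^{k+1}\delta$. We can take $k$ proportional to $n$. So $p_n$ decays exponentially, uniformly near $\pi_0$.

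\emph{3. Mixing near $\pi_0$.}
Choose $m$ with $\sum_{n\ge m}p_n<1$ near $\pi_0$. Take a point of $\supp\mu$ that is regular at $\pi_0$, and a small open ball $Y\subset\R^N$ around it. For parameters near $\pi_0$, all points of $Y\cap M$ have the same itineraries of length $m$. By (\ref{near}) any two of them are linked.

Choose $n$ such that, at $\pi_0$,
$$
\sum_{k\ge n}p_k<\mu(Y)/2\le\inf_{x_0}\PP(x_n\in Y).
$$
We claim that near $\pi_0$ every point is sent into $Y$ by some word of length $2n$. If not, take a limit of counterexamples. We obtain weak orbits $(z_k)$ at $\pi_0$, one over each word of length $2n$, such that $z_k$ depends only on the first $k$ letters and $z_{2n}\notin Y$. If no prefix with length in $[n,2n)$ is bad, the second half is the true orbit of $z_n$. Hence $\PP(z_{2n}\in Y)\ge\mu(Y)/2-\sum_{k\ge n}p_k>0$, a contradiction.

So any two points can be sent to linked points by words of equal length. Applying this also to the pair $x,F_ix$, we get the hypothesis of Lemma \ref{crit}.
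\end{proof}

Theorems \ref{slow}, \ref{exist}, \ref{unique} and \ref{open} combine into the following statement.

\begin{cor}\label{main}
Let $d\ge1$ and $L\ge2$. For every $\e\in[0,1)$ there is a set of energies of Hausdorff dimension zero outside which
\begin{enumerate}
\item[\rm(i)] the conclusions of Theorem \ref{exist} hold;
\item[\rm(ii)] if $E\ge6d/(1-\e)^2$, the SRB-measure is unique and the system is exponentially mixing.
\end{enumerate}
The conclusion of {\rm(ii)} holds on an open dense subset of full measure of the region $\{(\e,E)\,|\,E\ge6d/(1-\e)^2\}$.
\end{cor}

\section{An example with two SRB-measures}\label{s5}

\begin{theorem}\label{two}
Let $d=1$ and $L=2$. For all $(\e,E)$ in a neighborhood of $(1/7,\,3/20)$ there are at least two SRB-measures.
\end{theorem}

\begin{proof}
Take $\e=1/7$ and $E=0.15$, so that $\alpha=3/7$. Let
$$
Y=[0.1,\,0.145]\times[0.02,\,0.04].
$$
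For $x\in Y$ write $x+e_i=(p,q)$. The table lists the successive configurations, with an interval containing each coordinate. All coefficients are non-negative, so it suffices to evaluate at the lower and upper corners of $Y$.
$$
\begin{array}{c|c|l|l|l}
i&\text{toppled}&\text{result}&\text{site }1&\text{site }2\\ \hline
1&1&(p,\ 3p+7q)/7&[.157,.164]&[.49,.54]\\
&1,2&(10p+21q,\ 6p+7q)/7^2&[.23,.26]&[.137,.146]\\
&1&(10p+21q,\ 72p+112q)/7^3&[.03,.04]&[.23,.26]\\
&2&(286p+483q,\ 72p+112q)/7^4&[.135,.1445]&[.033,.037]\\ \hline
2&2&(7p+3q,\ q)/7&[.53,.60]&[.145,.149]\\
&1&(7p+3q,\ 21p+16q)/7^2&[.07,.09]&[.37,.41]\\
&2&(112p+69q,\ 21p+16q)/7^3&[.23,.26]&[.05,.06]\\
&1&(112p+69q,\ 483p+319q)/7^4&[.03,.04]&[.155,.168]\\
&2&(2233p+1440q,\ 483p+319q)/7^5&[.1006,.109]&[.022,.024]
\end{array}
$$
No interval contains $E$. Thus $F_1$ and $F_2$ are affine contractions on $Y$, and they map $Y$ into its interior. The inequalities that ensure this are strict, so they persist for nearby parameters.

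The two contractions have a unique stationary measure $\mu$ on $Y$ \cite{Hu}, which is therefore ergodic. Orbits in $Y$ over the same sequence are asymptotic. By the ergodic theorem, for almost every $\bt$ all points of $\{\bt\}\times Y$ are generic for $\PP\times\mu$. So this is an SRB-measure. Exchanging the two sites gives another one, carried by the mirror image of $Y$, which is disjoint from $Y$.
\end{proof}

\section{Thermodynamic limit}\label{s6}

Let $\bar s$ be the mean size of the avalanche caused by one addition in a stationary state, trivial avalanches included. In the setting of Corollary \ref{main}(ii) it is also the almost sure time average from every initial configuration. Let $\bar G=\frac1N\sum_{j,k}G_{jk}$. This is the mean exit time from $\Lambda$ of a simple random walk started at a uniform site, so $\bar G\asymp L^2$ with constants depending only on $d$.

For the abelian sandpile, Dhar \cite{D} obtained the mean size from the Green function. An approximate version for the Zhang model is in \cite{CBKM}. To make it rigorous we bound the energy of a toppling site uniformly in $L$.

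\begin{prop}\label{size}
For $E\ge1$ and every stationary measure,
$$
\frac{\bar G}{4d(1-\e)E}\le\bar s\le\frac{\bar G}{(1-\e)E}.
$$
\end{prop}

\begin{proof}
Averaging (\ref{balance}) over one step gives $(1-\e)\EE\sum_jU_j=\bar G$. Each toppling contributes more than $E$ to this sum. So it suffices to show that all energies $y^k_j$ in an avalanche are at most $K=4dE$. This is clear for $k\le1$, and we proceed by induction.

A site that topples has energy at most $\e K+(1-\e)K=K$ after the step. Any other site has at most $E+(1-\e)K$. This settles the case $\e K\ge E$.

Let $\e K<E$. Then, also by induction, the overcritical sites of $y^k$ lie at a distance of the same parity as $k$ from the excited site. Only sites $j$ of the other parity gain energy in the next step. If such a $j$ was overcritical in $y^{k-1}$, then $y^k_j\le\e K$ and $y_j^{k+1}\le K$. If it was not, each neighbor $l$ received nothing from $j$, so
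$$
y^k_l\le E+\big(1-\tfrac1{2d}\big)K=K-E .
$$
Then $y^{k+1}_j\le E+(K-E)=K$.
\end{proof}

So $\bar s\asymp L^2/((1-\e)E)$ in every dimension. For $d>1$ this corrects the larger exponent suggested by the heuristic discussion in \cite[\S7]{KR}. If also $\e>0$ and $E\ge\e/(1-\e)$, the $N$ negative Lyapunov exponents add up to $\bar s\log\e$ by \cite[Proposition 7]{KR}. For fixed $\e$ their mean is therefore of order $-L^{2-d}/E$. It tends to zero as $L\to\infty$ at fixed $E$ precisely when $d\ge3$.

\section{Conclusion}

The Zhang model has SRB-measures for almost all parameters, so the results of \cite{KR} that assume their existence apply in this generality. When the added quantum is small compared with the critical energy, the first SOC conjecture holds in every box, with genericity understood both in measure and in topology. For a large quantum the system can break its symmetry, and the conjecture fails.

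Three questions remain open. We have not decided uniqueness in large boxes for $E<6d/(1-\e)^2$. We do not know whether any exceptional energies occur above this bound; for instance, $\e=0$ with rational $E$ is not covered. Finally, our mixing rate has no useful dependence on $L$. An estimate of this dependence would be a natural next step towards the power laws of the second SOC conjecture of \cite{CBKM}.

\end{document}
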